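\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\fhat}[1]{\widehat{\chi_{#1}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The first Fourier zero of a centrally symmetric convex body\\ of given eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

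\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be the least modulus of a real zero of the Fourier transform of a centrally symmetric convex body in $\R^d$. Georgiev, G\'omez-Serrano, Levitin, Platt, and Polterovich showed that, for $d\ge3$ and fixed volume, $\kappa$ can grow like $\alpha^{1/d}$ with the eccentricity $\alpha$. We raise the exponent to $\lfloor(2d-1)/3\rfloor/d$. This is optimal for $d=3,4,5$, and optimal in every dimension among bodies of double revolution. For general bodies in high dimensions it is not optimal: the exponent exceeds $2/3$, although it never exceeds $0.93$. We also find the sharp asymptotics as $\alpha\to1$. They show that the ball is not even a local maximiser of $\kappa$ in any dimension $d\ge2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}\label{sec:intro}

\subsection{The functional $\kappa$ and the eccentricity}

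In this paper, a \emph{body} is a nonempty bounded open convex set $\Omega\subset\R^d$ with $\Omega=-\Omega$. We write $\widehat f(\xi)=\int f(x)\er^{\ir\xi\cdot x}\dd x$ and
\[
\kappa(\Omega):=\min\{|\xi|:\ \xi\in\R^d,\ \fhat\Omega(\xi)=0\},
\qquad
Q(\Omega):=\frac{\kappa(\Omega)}{\kappa(\Omega^*)},
\]
where $\Omega^*$ is the ball with $|\Omega^*|=|\Omega|$. Real zeros always exist \cite[Proposition 1.1]{GGLPP}, and $Q$ does not change under dilations. For the unit ball $B$ one has $\kappa(B)=j_{d/2,1}$, the first positive zero of $J_{d/2}$.

Benguria, Levitin, and Parnovski \cite[Conjecture 2.2]{BLP09} conjectured that $Q\le1$. Georgiev, G\'omez-Serrano, Levitin, Platt, and Polterovich \cite{GGLPP} disproved this for all $d\ge2$. Their planar counterexamples are regular polygons. For $d\ge3$ they use the bipyramids $\{(x,y)\in\R\times\R^{d-1}:|x|+\alpha|y|<1\}$, which satisfy $Q\ge c\,\alpha^{1/d}$ for large $\alpha$ \cite[Theorem 1.2]{GGLPP}.

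We ask by how much the conjecture can fail. The \emph{eccentricity} $\alpha(\Omega)$ is the ratio of the circumradius of $\Omega$ to its inradius, and we set
\[
M_d(\alpha):=\sup\{Q(\Omega):\ \Omega\subset\R^d\text{ is a body},\ \alpha(\Omega)\le\alpha\},\qquad\alpha\ge1 .
\]
In this notation, the bipyramids give
\begin{equation}\label{eq:old}
M_d(\alpha)\ge c_d\,\alpha^{1/d},\qquad d\ge3 .
\end{equation}
Here and below, $c_d$, $C_d$, and the constants implicit in $\asymp$ are positive and depend on $d$ only.

\subsection{The growth rate in higher dimensions}

Let $a_1(\Omega)\ge\dots\ge a_d(\Omega)$ be the semi-axes of the John ellipsoid of $\Omega$, that is, of the inscribed ellipsoid of largest volume. Put
\[
k_d:=\left\lfloor\frac{2d-1}{3}\right\rfloor,
\qquad
K_d:=\min\{d-2,\ \lfloor0.93\,d\rfloor\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$.
\begin{enumerate}
\item[\textup{(i)}] Every ellipsoid centred at the origin is the John ellipsoid of a body $\Omega$ with $\kappa(\Omega)\ge c_d/a_{k_d+1}(\Omega)$.
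\item[\textup{(ii)}] Every body $\Omega\subset\R^d$ satisfies $\kappa(\Omega)\le C_d/a_{K_d+1}(\Omega)$.
\item[\textup{(iii)}] For all $\alpha\ge1$,
\begin{equation}\label{eq:main}
c_d\,\alpha^{k_d/d}\le M_d(\alpha)\le C_d\,\alpha^{K_d/d}.
\end{equation}
\end{enumerate}
\end{theorem}

As $d\to\infty$, the lower exponent in \eqref{eq:main} tends to $2/3$, whereas the one in \eqref{eq:old} tends to zero. The first values are as follows.
\[
\begin{array}{c|cccccc}
\toprule
d&3&4&5&6&7&8\\\midrule
\text{exponent in \eqref{eq:old}}&1/3&1/4&1/5&1/6&1/7&1/8\\
k_d/d&1/3&2/4&3/5&3/6&4/7&5/8\\
K_d/d&1/3&2/4&3/5&4/6&5/7&6/8\\
\bottomrule
\end{array}
\]

\begin{corollary}\label{cor:low}
Let $d\in\{3,4,5\}$. Then $M_d(\alpha)\asymp\alpha^{1-2/d}$, and the supremum of $\kappa$ over all bodies with a prescribed John ellipsoid is $\asymp1/a_{d-1}$.
\end{corollary}

\begin{remark}
In the plane, $\kappa(\Omega)\le4\pi/\operatorname{diam}\Omega$, see \cite{Za84} and \cite[Theorem 4.1]{BLP09}. No bound in terms of the diameter holds for $d\ge3$ \cite[Remark 4.11]{BLP09}. By Theorem~\ref{thm:main}(ii), the planar bound does extend to all dimensions in the form $\kappa\le C_d/a_{d-1}$.
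\end{remark}

We call $\Omega$ a \emph{body of double revolution} if it is invariant under $O(k)\times O(d-k)$ for some $1\le k\le d-1$. The bipyramids are of this kind. Define $M_d^{\rm rev}(\alpha)$ as $M_d(\alpha)$, but using only such bodies. For this class we determine the exponent in every dimension.

\begin{theorem}\label{thm:rev}
For every $d\ge3$, $M_d^{\rm rev}(\alpha)\asymp\alpha^{k_d/d}$.
\end{theorem}

In view of Corollary~\ref{cor:low} and Theorem~\ref{thm:rev}, one might expect $M_d(\alpha)\asymp\alpha^{k_d/d}$ for all $d$. This is false.

\begin{theorem}\label{thm:beyond}
There is an absolute constant $\varepsilon_0>0$ such that, for all sufficiently large $d$ and all $\alpha\ge1$,
\[
M_d(\alpha)\ge c_d\,\alpha^{2/3+\varepsilon_0}.
\]
\end{theorem}

We do not compute $\varepsilon_0$, and we have not been able to find the exact order of $M_d$ for $d\ge6$.

\begin{problem}
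What is the order of growth of $M_d(\alpha)$ for $d\ge6$? In which dimension does it first exceed $\alpha^{k_d/d}$?
\end{problem}

\subsection{Nearly round bodies vs the ball}

The counterexamples in \cite[Theorem 1.2]{GGLPP} require $\alpha$ to exceed a threshold. In fact, no threshold is needed.

\begin{theorem}\label{thm:round}
For every $d\ge2$,
\begin{equation}\label{eq:round}
\lim_{\alpha\downarrow1}\frac{M_d(\alpha)-1}{(\alpha-1)^3}=\frac{j_{d/2,1}^{\,2}}{36\sqrt3},
\end{equation}
and the same holds for $M_d^{\rm rev}$. Moreover, for every integer $q\ge2$, each $C^q$-neighbourhood of the ball contains a smooth body of revolution with $Q>1$.
\end{theorem}

For comparison, along the regular polygons $(Q-1)/(\alpha-1)^3$ tends to $8j_{1,1}^2/2835$ by \cite[Theorem 4.6]{GGLPP}. This is more than five times smaller than the limit in \eqref{eq:round}. There is no conflict with \cite[Theorem 2.7]{BLP09}, where the direction of the perturbation is fixed: our perturbations oscillate faster as they get smaller.

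Since $M_d$ is nondecreasing, Corollary~\ref{cor:low} and Theorem~\ref{thm:round} together cover the whole range of $\alpha$:
\[
M_d(\alpha)-1\asymp(1-1/\alpha)^3\,\alpha^{1-2/d},\qquad\alpha\ge1,\quad d=3,4,5 .
\]
In the same way, $M_d^{\rm rev}(\alpha)-1\asymp(1-1/\alpha)^3\alpha^{k_d/d}$ for all $d\ge3$.

\subsection{Ideas of the proofs}

We say that a body $\Omega$ has a \emph{zero-free tube of dimension $k$} if $\fhat\Omega>0$ at all points within some fixed distance $\sigma>0$ of a $k$-dimensional linear subspace. This property is preserved by invertible linear maps. The proof of \eqref{eq:old} in \cite{GGLPP} consists in finding a tube of dimension one. The next statement extends this approach and gives a converse.

\begin{proposition}\label{prop:reduction}
Let $1\le k\le d-1$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that some body in $\R^d$ has a zero-free tube of dimension $k$. Then every ellipsoid centred at the origin is the John ellipsoid of a body with $\kappa\ge c_d/a_{k+1}$, and $M_d(\alpha)\ge c_d\alpha^{k/d}$.
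\item[\textup{(ii)}] Suppose that no body $\Omega\subset\R^d$ has $\fhat\Omega\ge0$ on a subspace of dimension $k+1$. Then every body satisfies $\kappa\le C_d/a_{k+1}$, and $M_d(\alpha)\le C_d\alpha^{k/d}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The John ellipsoid $E$ of a body satisfies $E\subset\Omega\subset\sqrt d\,E$; we refer to \cite{Sch} for this and for the other facts from convex geometry used below. Hence
\begin{equation}\label{eq:john}
\alpha(\Omega)\asymp a_1/a_d,\qquad Q(\Omega)\asymp\kappa(\Omega)\,(a_1\cdots a_d)^{1/d}.
\end{equation}
For $A=\operatorname{diag}(a_1,\dots,a_d)$ we have $\fhat{A\Omega}(\xi)=\det A\,\fhat\Omega(A\xi)$.

(i) After a linear map, the given body $\Omega_0$ has John ellipsoid $B$, and its tube surrounds $\R^k\times\{0\}$ and has some radius $\sigma$. The body $A\Omega_0$ has John ellipsoid $AB$, and $\kappa(A\Omega_0)\ge\sigma/a_{k+1}$. For $\alpha\ge\sqrt d$, the choice $a_1=\dots=a_k=\alpha/\sqrt d$, $a_{k+1}=\dots=a_d=1$ gives the bound on $M_d$. For smaller $\alpha$ we use $M_d\ge1$.

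(ii) Suppose that $\kappa(\Omega_i)a_{k+1}(\Omega_i)\to\infty$. After a rotation, $\Omega_i=A_i\Omega_i'$, with $A_i$ diagonal as above and $B\subset\Omega_i'\subset\sqrt d\,B$. Then $\fhat{\Omega_i'}(\xi)>0$ whenever $\xi\in\R^{k+1}\times\{0\}$ and $|\xi|<\kappa(\Omega_i)a_{k+1}(\Omega_i)$. By Blaschke's selection theorem, a subsequence of $\Omega_i'$ converges to a body whose Fourier transform is nonnegative on $\R^{k+1}\times\{0\}$, a contradiction. The bound on $M_d$ follows from \eqref{eq:john}, because $a_1\cdots a_d/a_{k+1}^d\le(a_1/a_d)^k$.
\end{proof}

The restriction of $\fhat\Omega$ to $\R^k\times\{0\}$ is the Fourier transform of a section function of $\Omega$. On its support, this function is the $\ell$-th power of a concave function, where $\ell=d-k$. So the question is how small $\ell$ can be if such a power is positive definite on $\R^k$. The classical example is Askey's function $(1-|x|)_+^\ell$, which is positive definite for $\ell\ge(k+1)/2$ \cite{As73,FI75}. This is where $k_d$ comes from. The general upper bounds follow from a rigidity argument for $\ell=1$ and from the entropic uncertainty principle.

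For radial functions, the threshold $(k+1)/2$ is forced by the curvature of the sphere on which they vanish. To prove Theorem~\ref{thm:beyond}, we use a support whose boundary is flat in $18$ directions. We show that the resulting Fourier transform can be negative only at very high frequencies, and there only slightly. One more dimension is enough to remove this negative part.

Theorem~\ref{thm:round} rests on a cancellation found for polygons in \cite[\S4]{GGLPP}. At fixed volume, the mean of $\fhat\Omega$ over the sphere $|\xi|=j_{d/2,1}$ is cubic in the perturbation. We maximise the cubic term, and we suppress the dependence on the direction by rapid oscillation together with a second-order correction.

\subsection{Organisation of the paper}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:rev} are proved in \S\ref{sec:lower}, and the upper bounds in \S\ref{sec:upper}. Theorem~\ref{thm:beyond} is proved in \S\ref{sec:beyond}, apart from one lemma which is left to Appendix~\ref{app:pos}. The proof of Theorem~\ref{thm:round}, in \S\ref{sec:round}, can be read independently. None of the proofs is computer-assisted.

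\section{Zero-free tubes of dimension $k_d$}\label{sec:lower}

\subsection{Two tools}

\begin{lemma}\label{lem:restrict}
Let $f$ be bounded, measurable and compactly supported on $\R^n$, with $\widehat f\ge0$. Then $\widehat f\in L^1$, so $f$ has a continuous representative. The restriction $f_1$ of this representative to $\R^k\times\{0\}$, $1\le k<n$, satisfies
\[
\widehat{f_1}(\xi)\ge(2\pi)^{k-n}\int_{\R^{n-k}}\widehat f(\xi,\zeta)\dd\zeta\qquad\text{for every }\xi\in\R^k .
\]
\end{lemma}

\begin{proof}
Convolution with the heat kernel gives $\int\widehat f\,\er^{-t|\xi|^2}\dd\xi\le(2\pi)^n\|f\|_\infty$, and we let $t\downarrow0$. By Fourier inversion, the two sides of the claimed inequality agree almost everywhere. The left side is continuous, and the right side is lower semicontinuous by Fatou's lemma. So the inequality holds everywhere.
\end{proof}

The second tool is a Laplace transform in the dilation parameter, a device which goes back to \cite{As73}. Let $\omega_n$ be the volume of the unit ball of $\R^n$, and put $b_n:=n!\,\omega_n$. For $\re z>0$, the Fourier transform of $\er^{-z|x|}$ on $\R^n$ is $b_nz(z^2+|\xi|^2)^{-(n+1)/2}$. Let $\Omega$ be the unit ball of the norm $\|x\|=|x_1|+\dots+|x_q|$ on $\R^{n_1}\times\dots\times\R^{n_q}$. Since $\int_0^\infty\er^{-zt}\chi_{t\Omega}(x)\dd t=z^{-1}\er^{-z\|x\|}$, we obtain
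\begin{equation}\label{eq:laplace}
\int_0^\infty\er^{-zt}\,\fhat{t\Omega}(\xi)\dd t=\frac1z\prod_{i=1}^q\frac{b_{n_i}z}{(z^2+|\xi_i|^2)^{(n_i+1)/2}} .
\end{equation}
We shall use the nonnegative functions
\begin{equation}\label{eq:g}
g_\rho(t):=\frac{1-\cos\rho t}{\rho^2},\quad g_0(t):=\frac{t^2}2,
\qquad\text{with}\quad
\int_0^\infty\er^{-zt}g_\rho(t)\dd t=\frac1{z(z^2+\rho^2)}=:Y_\rho(z).
\end{equation}
Convolutions of functions of $t$ are taken on $[0,\infty)$.

\subsection{The construction}

\begin{proposition}\label{prop:askey}
Let $\ell\ge2$ and $1\le k\le2\ell-1$, and let
\[
\Omega_{k,\ell}:=\{(x,y)\in\R^k\times\R^\ell:\ |x|+|y|<1\}.
\]
There is $\sigma>0$ such that $\fhat{\Omega_{k,\ell}}(\xi,\eta)>0$ for all $\xi\in\R^k$ and $|\eta|\le\sigma$.
\end{proposition}

\begin{proof}
First let $k=2\ell-1$, and write $\rho=|\xi|$, $s=|\eta|$. For real $z>s$, the right side of \eqref{eq:laplace} equals $b_kb_\ell\,Y_\rho(z)^\ell(1+s^2/z^2)^{-(\ell+1)/2}$. We expand the last factor in a binomial series, invert the Laplace transform, and put $t=1$. This gives
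\begin{equation}\label{eq:conv}
\fhat{\Omega_{k,\ell}}(\xi,\eta)=b_kb_\ell\left(g_\rho^{*\ell}(1)+\int_0^1r_s(1-t)\,g_\rho^{*\ell}(t)\dd t\right),
\end{equation}
where
\[
r_s(t):=\sum_{i\ge1}\binom{-(\ell+1)/2}{i}\frac{s^{2i}t^{2i-1}}{(2i-1)!}.
\]
Note that $r_s\to0$ uniformly on $[0,1]$ as $s\to0$.

We have $g_0^{*2}(t)=t^5/120$. For $\rho>0$ we have $g_\rho^{*2}(t)=\rho^{-5}H(\rho t)$, where
\[
H(t):=g_1^{*2}(t)=t+\tfrac12t\cos t-\tfrac32\sin t .
\]
Since $g_1>0$ almost everywhere, $H$ is positive on $(0,\infty)$. It is comparable to $t^5$ near zero and to $t$ near infinity, and therefore to the increasing function $\min\{t^5,t\}$ everywhere. So there is an absolute constant $C$ such that $g_\rho^{*2}(t)\le Cg_\rho^{*2}(t')$ for all $\rho\ge0$ and $0\le t\le t'$. Convolution with a nonnegative function preserves this property. Hence
\[
0\le g_\rho^{*\ell}(t)\le Cg_\rho^{*\ell}(1)\quad(0\le t\le1),\qquad g_\rho^{*\ell}(1)>0 .
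\]
Thus \eqref{eq:conv} is positive for all $\rho$ as soon as $C\sup_{[0,1]}|r_s|<1$.

For $k<2\ell-1$, fix $\eta$ with $|\eta|\le\sigma$. We have just shown that the continuous function $x\mapsto\int_{|y|<1-|x|}\er^{\ir\eta\cdot y}\dd y$ on $\R^{2\ell-1}$ has a strictly positive Fourier transform. By Lemma~\ref{lem:restrict}, so does its restriction to $\R^k$.
\end{proof}

If $d\ge3$, then $k=k_d$ and $\ell=d-k_d$ satisfy $\ell\ge2$ and $1\le k\le2\ell-1$. Proposition~\ref{prop:reduction}(i) now gives Theorem~\ref{thm:main}(i) and the lower bound in \eqref{eq:main}. Explicitly, for $\alpha\ge1$ the body $\{|x|+\alpha|y|<1\}\subset\R^k\times\R^\ell$ has eccentricity $\sqrt{1+\alpha^2}$, volume $\asymp\alpha^{-\ell}$, and $\kappa\ge\sigma\alpha$. It is a body of double revolution, so we also get the lower bound in Theorem~\ref{thm:rev}.

\section{Obstructions to positivity on a subspace}\label{sec:upper}

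Throughout this section, $\Omega\subset\R^k\times\R^\ell$ is a body, $k,\ell\ge1$, $d=k+\ell$, and we assume that
\begin{equation}\label{eq:nonneg}
\fhat\Omega(\xi,0)\ge0\qquad\text{for all }\xi\in\R^k .
\end{equation}
Let $K$ be the projection of $\Omega$ to $\R^k$. Let $f(x)$ be the $\ell$-dimensional volume of $\{y:(x,y)\in\Omega\}$, normalised by $f(0)=1$. By the Brunn--Minkowski inequality, $\varphi:=f^{1/\ell}$ is concave on $K$. It is even, so $\varphi\le1$.

Assumption \eqref{eq:nonneg} says that $\widehat f\ge0$, so $f$ has a continuous representative by Lemma~\ref{lem:restrict}. As $f$ is continuous on $K$ and vanishes off $K$, it coincides with this representative.

\subsection{General bodies}

\begin{lemma}\label{lem:codim}
If $k\ge2$, then $\ell\ge2$.
\end{lemma}

\begin{proof}
Suppose that $\ell=1$, and let $x\in\partial K$. Then $t\mapsto f(tx)$ is concave on $[0,1]$ and vanishes for $t\ge1$. As in \cite[Lemma 4.6]{BLP09}, let $L$ be the affine function agreeing with it at $1/4$ and $3/4$. Then $(f(tx)-L(t))\cos2\pi t\le0$ on $[0,1]$, and $\int_0^1L(t)\cos2\pi t\dd t=0$. Hence
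\[
\int_\R f(tx)\,\er^{2\pi\ir t}\dd t\le0 .
\]
By Lemma~\ref{lem:restrict} applied to the line $\R x$, the continuous nonnegative function $\widehat f$ vanishes on the hyperplane $\{\xi:\xi\cdot x=2\pi\}$. Since $\partial K$ is connected and symmetric, every sufficiently large $\xi$ lies on one of these hyperplanes. So the real-analytic function $\widehat f$ has compact support, which contradicts $\widehat f(0)>0$.
\end{proof}

\begin{lemma}\label{lem:entropy}
We have $2\ell\log\left(1+\frac{k}{2\ell}\right)\ge k(1-\log2)$. In particular, $k<0.93\,d$.
\end{lemma}

\begin{proof}
We use the Hirschman--Beckner inequality \cite{Be75}: if $\|u\|_{L^2(\R^k)}=1$ and $v(\xi)=\widehat u(2\pi\xi)$, then
\[
-\int|u|^2\log|u|^2-\int|v|^2\log|v|^2\ge k(1-\log2),
\]
provided both integrals converge absolutely. Take $u=f/\|f\|_2$. Both $u$ and $v$ are nonnegative, bounded and integrable, and $\int v=1/\|f\|_2$. Jensen's inequality for the probability density $v^2$ gives $-\int v^2\log v^2\le2\log\int v=-2\log\|f\|_2$. With $Z(q):=\int_K\varphi^q$, we obtain
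\begin{equation}\label{eq:entropy}
k(1-\log2)\le-\frac{\int f^2\log f^2}{\int f^2}=-\frac{qZ'(q)}{Z(q)}\bigg|_{q=2\ell}.
\end{equation}

We bound the right side by the argument behind Berwald's inequality \cite{Ber47}. For $0<t<t'<1$, concavity and $\varphi(0)=1$ imply $\frac{1-t'}{1-t}\{\varphi>t\}\subset\{\varphi>t'\}$. Thus $|\{\varphi>t\}|=(1-t)^kw(t)$ with $w$ nondecreasing, and
\[
Z(q)=q\int_0^1t^{q-1}(1-t)^kw(t)\dd t .
\]
Chebyshev's integral inequality, applied to the nondecreasing functions $w$ and $\log$, gives
\[
\frac{Z'(q)}{Z(q)}\ge\frac1q+\frac{\int_0^1t^{q-1}(1-t)^k\log t\dd t}{\int_0^1t^{q-1}(1-t)^k\dd t}
=-\sum_{i=1}^k\frac1{q+i}\ge-\log\left(1+\frac kq\right).
\]
Together with \eqref{eq:entropy}, this proves the first assertion.

If $k\ge0.93\,d$, then $2\ell/k\le14/93$. This is impossible, since $t\log(1+1/t)$ is increasing and $\frac{14}{93}\log\frac{107}{14}<0.3062<1-\log2$.
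\end{proof}

By Lemmas~\ref{lem:codim} and~\ref{lem:entropy}, assumption \eqref{eq:nonneg} cannot hold when $d\ge3$ and $k=K_d+1$. Proposition~\ref{prop:reduction}(ii) therefore completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:low} follows, because $k_d=K_d=d-2$ for $d=3,4,5$.

\subsection{Bodies of double revolution}

The next proof is a variant of Schoenberg's argument for the smoothness of radial positive definite functions \cite{Sc38}.

\begin{lemma}\label{lem:radial}
If $f$ is radial, then $\ell\ge(k+1)/2$, that is, $k\le k_d$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$ and that $K$ is the unit ball. As a function of the radius,
\[
f(r)=\int_0^\infty\Lambda_k(r\rho)\dd\mu(\rho),\qquad
\Lambda_k(t):=\Gamma(k/2)\,(2/t)^{k/2-1}J_{k/2-1}(t),
\]
where $\mu$ is a probability measure. We have $\Lambda_k\le1$, and $\Lambda_k$ and each of its derivatives are $O(t^{-(k-1)/2})$ on $(0,\infty)$. Concavity of $\varphi$ gives $f(r)\ge(1-r)_+^\ell\ge1-\ell r$. Choose $t_0$ such that $\Lambda_k\le1/2$ on $[t_0,\infty)$. Then
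\[
\mu([\rho,\infty))\le2\bigl(1-f(t_0/\rho)\bigr)\le2\ell t_0/\rho .
\]
Let $0<\tau\le1/2$. The forward difference of $f$ of order $k$ and step $\tau$ at the point $1-\tau$ equals $\pm f(1-\tau)$. Splitting the integral into dyadic intervals, and using $k>(k+1)/2$, we get
\[
\tau^\ell\le f(1-\tau)\le C\int_0^\infty\frac{\min\{1,(\tau\rho)^k\}}{\rho^{(k-1)/2}}\dd\mu(\rho)
\le C'\sum_{i\in\mathbb Z}\frac{\min\{1,(2^i\tau)^k\}}{2^{i(k+1)/2}}\le C''\tau^{(k+1)/2}.
\]
It remains to let $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
The lower bound was obtained in \S\ref{sec:lower}. Consider now an arbitrary body invariant under $O(k)\times O(d-k)$. Its John ellipsoid has the same symmetry. After exchanging the two factors if necessary, its semi-axes are $a_1=\dots=a_k$ along the first factor and $a_{k+1}=\dots=a_d$ along the second.

If $k\le k_d$, we use the bound $\kappa\le C_d/a_d$, which follows from Theorem~\ref{thm:main}(ii). By \eqref{eq:john}, $Q\le C_d\,\alpha^{k/d}$.

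If $k>k_d$, then $\kappa\le C_d/a_k$. Otherwise the limiting argument of Proposition~\ref{prop:reduction}(ii), which preserves the symmetry, would produce a body contradicting Lemma~\ref{lem:radial}. Since $a_k=a_1$, \eqref{eq:john} gives $Q\le C_d$.
\end{proof}

\section{Beyond the exponent $2/3$: proof of Theorem~\ref{thm:beyond}}\label{sec:beyond}

\subsection{Notation}

Let $\nu$ be a large integer, and put
\[
n:=2\nu-1,\qquad m:=18,\qquad k:=n+m=2\nu+17,\qquad p:=\nu+7 .
\]
In this section $C$ denotes absolute constants, and $C_\nu$ denotes constants depending on $\nu$. Both may change from line to line. We split $x=(x',x'')$ and $\xi=(\xi',\xi'')$ according to $\R^k=\R^n\times\R^m$, and write
\[
\rho:=|\xi'|,\qquad N(x):=|x'|+\sum_{i=1}^m|x_i''| .
\]
For $\eta\in\R^p$ with $s:=|\eta|\le1$, let
\[
f_s(x):=\frac1{\omega_p}\int_{|y|<1-N(x)}\er^{\ir\eta\cdot y}\dd y,
\qquad\text{so that}\qquad f_0=(1-N)_+^p .
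\]
Inverting \eqref{eq:laplace} for the norm $N(x)+|y|$, we obtain
\begin{equation}\label{eq:contour}
\widehat{f_s}(\xi)=\frac{p!\,b_n}{2\pi\ir}\int_{\re z=p}\frac{\er^z\,\Pi_z(\xi'')\dd z}{z^p\,(1+s^2/z^2)^{(p+1)/2}\,(z^2+\rho^2)^\nu},
\qquad
\Pi_z(\xi''):=\prod_{i=1}^m\frac{2z}{z^2+(\xi_i'')^2}.
\end{equation}
On the line $\re z=p$ we write $\lambda:=|z|/p\ge1$. Since $\re\bigl(\bar z(z^2+\tau)\bigr)=p(|z|^2+\tau)$, we have
\begin{equation}\label{eq:sector}
|z^2+\tau|\ge(|z|^2+\tau)/\lambda\qquad\text{for all }\tau\ge0 .
\end{equation}
We also set
\[
I(\xi''):=\int_{\re z=p}\lambda^{-4}\,|\Pi_z(\xi'')|\,|\mathrm dz|,
\qquad
w(\zeta):=\exp\Bigl(-\nu^{-2}|\zeta'|-\sum_{i=1}^m|\zeta_i''|\Bigr).
\]
Finally, for continuous integrable functions with integrable Fourier transforms, $u\prec v$ means that $|\widehat u|\le\widehat v$ everywhere. This relation is preserved when both sides are multiplied by a function with a nonnegative Fourier transform.

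\subsection{Plan of the proof}

The first ingredient says that $f_0$ is almost positive definite.

\begin{proposition}\label{prop:almost}
If $\nu$ is large enough, then
\begin{enumerate}
\item[\textup{(i)}] $\widehat{f_0}(\xi)\ge0$ for $\rho\le\er^{\sqrt\nu}$;
\item[\textup{(ii)}] $\widehat{f_0}(\xi)\ge-\nu^Cb_n\,\rho^{-2\nu-2}I(\xi'')$ for $\rho>0$;
\item[\textup{(iii)}] $|\widehat{f_0}(\xi)|+s^{-2}|\widehat{f_s}(\xi)-\widehat{f_0}(\xi)|\le C_\nu(1+\rho^2)^{-\nu}I(\xi'')$ for $0<s\le1$.
\end{enumerate}
\end{proposition}

The second provides a concave factor which will remove the negative part.

\begin{proposition}\label{prop:corrector}
There is an even, nonnegative, continuous, integrable function $U$ on $\R^k$, with $\widehat U$ positive and integrable, such that $U$ and $h(x):=\er^{-|x|^2/4}+U(x)$ have the following properties:
\begin{enumerate}
\item[\textup{(i)}] $h$ is concave on the unit ball;
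\item[\textup{(ii)}] $\widehat U(\xi)\ge\nu^{-C}b_n\,(\nu^6+\rho^2)^{-\nu}I(\xi'')$;
\item[\textup{(iii)}] $\widehat U(\xi-\zeta)\ge w(\zeta)\,\widehat U(\xi)$ for all $\xi,\zeta\in\R^k$;
\item[\textup{(iv)}] $hU\prec CU$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Since $|x|\le N(x)$, Proposition~\ref{prop:corrector}(i) shows that
\[
\Omega:=\{(x,y,t)\in\R^k\times\R^p\times\R:\ N(x)+|y|<1,\ |t|<h(x)\}
\]
is a body. We claim that, for large $\nu$, it has a zero-free tube around $\R^k\times\{0\}$. Integrating in $y$ and $t$, we find
\begin{equation}\label{eq:Psi}
\fhat\Omega(\xi,\eta,\tau)=2\omega_p\,\widehat{\Psi_{s,\tau}}(\xi),
\qquad
\Psi_{s,\tau}:=f_s\,\frac{\sin\tau h}{\tau}=\sum_{i\ge0}\frac{(-1)^i\tau^{2i}}{(2i+1)!}\,f_sh^{2i+1}.
\end{equation}

\emph{Step 1: positivity on the subspace.} Write $\widehat{f_0}=F_+-F_-$ for the decomposition into positive and negative parts. Both are integrable by Propositions~\ref{prop:almost}(iii) and~\ref{prop:corrector}(ii). For $\rho>\er^{\sqrt\nu}$ and large $\nu$ we have $(\nu^6+\rho^2)^\nu\le2\rho^{2\nu}$. So Propositions~\ref{prop:almost}(i),(ii) and~\ref{prop:corrector}(ii) give $F_-\le\nu^C\er^{-2\sqrt\nu}\,\widehat U$. By Proposition~\ref{prop:corrector}(iv),
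\begin{equation}\label{eq:minus}
(2\pi)^{-k}F_-*\widehat h\le\nu^C\er^{-2\sqrt\nu}\,\widehat U .
\end{equation}

The function $w$ is the characteristic function of a random vector $X=(X',X'')$. Here $X'=\nu^{-2}Z/|Z_0|$, where $Z\in\R^n$ and $Z_0\in\R$ are standard Gaussians, the $X_i''$ are standard Cauchy variables, and all of these are independent. By $\widehat h\ge\widehat U$ and Proposition~\ref{prop:corrector}(iii),
\[
(2\pi)^{-k}F_+*\widehat h\ \ge\ \widehat U\cdot(2\pi)^{-k}\!\int F_+w\ \ge\ \widehat U\cdot(2\pi)^{-k}\!\int\widehat{f_0}\,w\ =\ \widehat U\cdot\mathbb E f_0(X).
\]
Since $\mathbb E|Z|^2=n<2\nu$, the probability that $|X'|\le1/(4p)$ tends to one as $\nu\to\infty$. The probability that $|X_i''|\le1/(4mp)$ for all $i$ is at least $\nu^{-C}$. When both events occur, $f_0(X)\ge1-pN(X)\ge1/2$. Hence $\mathbb Ef_0(X)\ge\nu^{-C}$.

Comparing this with \eqref{eq:minus}, we can fix $\nu$ so large that
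\begin{equation}\label{eq:axis}
\widehat{f_0h}=(2\pi)^{-k}(F_+-F_-)*\widehat h\ \ge\ c\,\widehat U\qquad\text{for some }c>0 .
\end{equation}

\emph{Step 2: positivity in a tube.} Propositions~\ref{prop:almost}(iii) and~\ref{prop:corrector}(ii) give $f_s\prec C_\nu U$ and $f_s-f_0\prec C_\nu s^2U$. By Proposition~\ref{prop:corrector}(iv), $f_sh^i\prec C_\nu C^iU$ for all $i\ge1$. Summing the series in \eqref{eq:Psi}, we get
\[
\Psi_{s,\tau}-f_0h\prec C_\nu(s^2+\tau^2)\,U\qquad\text{for }s\le1,\ |\tau|\le1 .
\]
By \eqref{eq:axis}, $\fhat\Omega(\xi,\eta,\tau)>0$ for all $\xi$ once $C_\nu(s^2+\tau^2)<c$. This proves the claim.

\emph{Step 3: products.} The body $\Omega$ has dimension $d_0=k+p+1=3\nu+25$, and its tube has dimension $k=(2d_0+1)/3$. For $d\ge d_0$, take the product of $\lfloor d/d_0\rfloor$ copies of $\Omega$ and a cube in the remaining coordinates. It has a zero-free tube of dimension
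\[
\left\lfloor\frac d{d_0}\right\rfloor k\ \ge\ \left(\frac23+\frac1{3d_0}\right)d-k .
\]
Proposition~\ref{prop:reduction}(i) now gives the theorem with $\varepsilon_0=1/(4d_0)$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:almost} and~\ref{prop:corrector}}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
(i) In the notation \eqref{eq:g}, we have $\Pi_z=2^mz^{2m}\prod_iY_{\xi_i''}(z)$. Since $2m-(p-\nu)=29$,
\[
\frac{\Pi_z(\xi'')}{z^p(z^2+\rho^2)^\nu}=2^m\,z^{29}\,Y_\rho(z)^\nu\prod_{i=1}^mY_{\xi_i''}(z).
\]
The function $g_\rho^{*\nu}$ vanishes to order $3\nu-1$ at zero, so $z^{29}Y_\rho^\nu$ is the Laplace transform of its $29$th derivative. Thus $\widehat{f_0}(\xi)$ is a positive multiple of
\[
\Bigl((g_\rho^{*\nu})^{(29)}*g_{\xi_1''}*\dots*g_{\xi_m''}\Bigr)(1).
\]
We have $g_\rho^{*\nu}(t)=\rho^{1-3\nu}g_1^{*\nu}(\rho t)$. By Lemma~\ref{lem:pos}, the first factor in the convolution is therefore nonnegative on $[0,1]$ when $0<\rho\le\er^{\sqrt\nu}$. The case $\rho=0$ follows by continuity.

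(ii) Write $(z^2+\rho^2)^{-\nu}=\rho^{-2\nu}(1+D)$ in \eqref{eq:contour}, with $s=0$. The term $1$ gives a nonnegative contribution. Indeed, for $p>2m$ the function $z^{-p}\Pi_z=2^mz^{2m-p}\prod_iY_{\xi_i''}$ is the Laplace transform of a nonnegative function. By \eqref{eq:sector}, $|1+\theta z^2/\rho^2|\ge1/\lambda$ for $\theta\ge0$, and so
\[
|D|=\left|\frac{\nu z^2}{\rho^2}\int_0^1\left(1+\frac{\theta z^2}{\rho^2}\right)^{-\nu-1}\dd\theta\right|\le\frac{\nu p^2\lambda^{\nu+3}}{\rho^2}.
\]
Since $|z|^{-p}=p^{-p}\lambda^{-\nu-7}$, the contribution of $D$ has modulus at most
\[
\frac{p!\,\er^p}{2\pi p^p}\,\nu p^2\,b_n\,\rho^{-2\nu-2}I(\xi'').
\]
It remains to use $p!\,\er^pp^{-p}\le\er\sqrt p$.

(iii) On the line of integration we have $|z|^{-p}|z^2+\rho^2|^{-\nu}\le\lambda^{-7}(1+\rho^2)^{-\nu}$ by \eqref{eq:sector}. Also, $|(1+s^2/z^2)^{-(p+1)/2}-1|\le C_\nu s^2$. Insert these two bounds into \eqref{eq:contour}.
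\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
We say that a function $v$ has \emph{type $(A,T)$} if $0\le v\le A$, $v$ is $AT$-Lipschitz, and $v-\frac12AT^2|x|^2$ is concave. For example, $\er^{-T|x|}$ has type $(1,T)$ in every dimension, and $1+\cos\zeta t$ has type $(2,|\zeta|)$. We use three rules:
\begin{itemize}
\item A product of functions of types $(A_1,T_1)$ and $(A_2,T_2)$ has type $(A_1A_2,T_1+T_2)$. This follows from the Leibniz rule after mollification.
\item For fixed $T$, the constants $A$ add under sums and integrals.
\item If $T\ge1$, then type $(A,T)$ implies type $(AT^2,1)$.
\end{itemize}

\emph{Step 1: one variable.} For $\re z=p$ and $\zeta,t\in\R$, put
\[
u_z(\zeta):=\frac{2|z|}{|z^2+\zeta^2|},
\qquad
v_z(t):=\er^{-|z||t|}+\er^{-|t|}\int_{|\zeta|\le3|z|}(1+\cos\zeta t)\,u_z(\zeta)\dd\zeta .
\]
Since $u_z(\zeta)\le|z+\ir\zeta|^{-1}+|z-\ir\zeta|^{-1}$, we have $\int_{|\zeta|\le3|z|}u_z\le C\log2\lambda$. So $v_z$ has type $(C\log2\lambda,\,4|z|)$. Its Fourier transform is
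\[
\widehat{v_z}(\theta)=\frac{2|z|}{|z|^2+\theta^2}+\int_{|\zeta|\le3|z|}\left(\frac2{1+\theta^2}+\frac2{1+(\theta-\zeta)^2}\right)u_z(\zeta)\dd\zeta .
\]
Each Cauchy kernel in this formula has a $1$-Lipschitz logarithm, and hence so does $\widehat{v_z}$.

We claim that
\begin{equation}\label{eq:major}
u_z(\theta)\le2\,\widehat{v_z}(\theta)\qquad\text{for all }\theta\in\R .
\end{equation}
If $|\theta|\ge2|z|$, then $|z^2+\theta^2|\ge\frac35(|z|^2+\theta^2)$, and the first term of $\widehat{v_z}$ suffices. If $|\theta|\le2|z|$, we use that $\log u_z$ is $1$-Lipschitz, because $|z\pm\ir\zeta|\ge p\ge2$. The part of the integral over $|\zeta-\theta|\le1$ is then at least $(2/\er)\,u_z(\theta)$. This proves \eqref{eq:major}.

\emph{Step 2: all variables.} Define
\[
V(x):=\delta\,\er^{-\nu^3|x'|}\int_{\re z=p}\lambda^{-4}\prod_{i=1}^mv_z(x_i'')\,|\mathrm dz| ,
\]
with $\delta>0$ to be chosen. The function $\er^{-\nu^3|x'|}\prod_iv_z(x_i'')$ has type $((C\log2\lambda)^m,\,\nu^3+4mp\lambda)$. It therefore has type $(\nu^C\lambda^2(\log2\lambda)^m,\,1)$. Since $\int\lambda^{-2}(\log2\lambda)^m|\mathrm dz|\le Cp$, we can choose $\delta=\nu^{-C}$ so that $V$ has type $(1/10,\,1)$.

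The function $V$ is integrable, and
\[
\widehat V(\xi)=\frac{\delta\,b_n\nu^3}{(\nu^6+\rho^2)^\nu}\int_{\re z=p}\lambda^{-4}\prod_{i=1}^m\widehat{v_z}(\xi_i'')\,|\mathrm dz| .
\]
By \eqref{eq:major}, $\widehat V$ satisfies the bound in (ii). The logarithm of $(\nu^6+\rho^2)^{-\nu}$ is $\nu^{-2}$-Lipschitz in $\rho$, so $\widehat V$ also satisfies (iii).

\emph{Step 3: powers.} Set
\[
U:=\sum_{i\ge1}i^{-2}V^i .
\]
Then $\widehat U\ge\widehat V$, and $\widehat U$ is the convolution of $\widehat V$ with a finite positive measure. This gives (ii) and (iii).

The function $V^i$ has type $(10^{-i},i)$, so the distributional Hessian of $U$ is at most $1/9$ times the identity. On the unit ball, the Hessian of $\er^{-|x|^2/4}$ is at most $-\frac14\er^{-1/4}$ times the identity. As $\frac14\er^{-1/4}>\frac19$, we obtain (i).

Finally, $\sum_{i+i'=q}(ii')^{-2}\le14\,q^{-2}$, so $U^2\prec14\,U$. The Fourier transform of $\er^{-|x|^2/4}U$ is $\mathbb E\,\widehat U(\xi-G)$, where $G$ has independent centred Gaussian coordinates of variance $1/2$. By (iii), it is at most $\widehat U(\xi)\,\mathbb E[1/w(G)]$. Using $|G'|\le1+|G'|^2$, we get
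\[
\mathbb E[1/w(G)]\le C\,\mathbb E\exp(\nu^{-2}|G'|^2)=C(1-\nu^{-2})^{-n/2},
\]
which is bounded uniformly in $\nu$. This proves (iv).
\end{proof}

\section{Nearly round bodies: proof of Theorem~\ref{thm:round}}\label{sec:round}

\subsection{An expansion of the first zero}

Write $j=j_{d/2,1}$, and let $\av{\cdot}$ denote the mean over $\theta\in\mathbb S^{d-1}$. The function $\Lambda(t):=\av{\cos t\theta_1}$ solves $\Lambda''+\frac{d-1}t\Lambda'+\Lambda=0$, and
\[
\Lambda(j)<0,\qquad\Lambda'(j)=0,\qquad\Lambda''(j)=|\Lambda(j)| .
\]
Let $\Omega$ have radial function $(1+d\,u(\theta))^{1/d}$. Then $|\Omega|=|B|$ exactly when $\av u=0$. We assume this, and also that $\|u\|_\infty=O(\varepsilon)$ with $\varepsilon\to0$. For a unit vector $e$, polar coordinates give
\[
\Phi(\rho,e):=\frac{\fhat\Omega(\rho e)}{|\mathbb S^{d-1}|}
=\Phi_0(\rho)+\left\langle\int_0^{u(\theta)}\cos\bigl(\rho\,(1+d\,v)^{1/d}\,e\cdot\theta\bigr)\dd v\right\rangle,
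\]
where $\Phi_0(\rho)=\rho^{-d}\int_0^\rho\Lambda(t)t^{d-1}\dd t$ corresponds to the ball. Thus $\Phi_0>0$ on $[0,j)$, $\Phi_0(j)=0$, and $\Phi_0'(j)=\Lambda(j)/j<0$.

The difference $\Phi(\cdot,e)-\Phi_0$ is $O(\varepsilon)$ in $C^1[0,j+1]$, uniformly in $e$. So the first zero of $\Phi(\cdot,e)$ is $j+O(\varepsilon)$, and the mean value theorem gives
\begin{equation}\label{eq:Qexp}
Q(\Omega)-1=\frac{1+O(\varepsilon)}{|\Lambda(j)|}\,\min_e\Phi(j,e).
\end{equation}
Put $E(x):=\cos(j\,e\cdot x)$, and let $E_0$, $E_1$, $E_2$ be the restrictions to the sphere of $E$, $\partial_rE$, and $\partial_r^2E-(d-1)\partial_rE$. Taylor's formula in $v$ yields
\begin{equation}\label{eq:taylor}
\Phi(j,e)=\av{uE_0}+\tfrac12\av{u^2E_1}+\tfrac16\av{u^3E_2}+O(\varepsilon^4).
\end{equation}
Each $E_i$ depends only on $e\cdot\theta$. Its mean over $e$ therefore equals its mean over $\theta$, and
\begin{equation}\label{eq:means}
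\av{E_0}=\Lambda(j),\qquad\av{E_1}=0,\qquad\av{E_2}=j^2|\Lambda(j)| .
\end{equation}

\subsection{The upper bound}

We need the following elementary moment bound.

\begin{lemma}\label{lem:moment}
If a random variable $X$ has mean zero and takes values in an interval of length one, then $\mathbb EX^3\le1/(6\sqrt3)$. Equality holds for a suitable two-valued $X$.
\end{lemma}

\begin{proof}
Let $-b\le X\le a$, with $a,b\ge0$ and $a+b=1$. From $(a-X)(X+b)\ge0$ we get $\mathbb EX^2\le ab$. From $(a-X)(X+c)^2\ge0$ we get $\mathbb EX^3\le(a-2c)\,\mathbb EX^2+ac^2$ for every real $c$.

If $a\ge2b$, take $c=b$. This gives $\mathbb EX^3\le ab(a-b)\le1/(6\sqrt3)$, with equality when $X\in\{-b,a\}$ and $a-b=1/\sqrt3$. If $a<2b$, take $c=a/2$. This gives $\mathbb EX^3\le a^3/4\le2/27<1/(6\sqrt3)$.
\end{proof}

Let $\Omega$ be a body with $\alpha(\Omega)\le1+\varepsilon$ and $|\Omega|=|B|$. Then $\av u=0$ and $\max u-\min u\le\varepsilon+O(\varepsilon^2)$. We average \eqref{eq:taylor} over $e$ and apply \eqref{eq:means} and Lemma~\ref{lem:moment}:
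\[
\min_e\Phi(j,e)\le\frac{j^2|\Lambda(j)|}6\,\av{u^3}+O(\varepsilon^4)\le\frac{j^2|\Lambda(j)|}{36\sqrt3}\,\varepsilon^3+O(\varepsilon^4).
\]
By \eqref{eq:Qexp}, this proves the upper bound in \eqref{eq:round}.

\subsection{The lower bound}

Fix a smooth, even, $2\pi$-periodic function $P$ with mean zero and $\max P-\min P<1$, and let $m_i$ be the mean of $P^i$. By smoothing the extremal step function of Lemma~\ref{lem:moment}, we can make $m_3$ arbitrarily close to $1/(6\sqrt3)$. Fix also a smooth function $\zeta$ on the sphere, with $0\le\zeta\le1$, which is an even function of $\theta_1$ and vanishes near $\theta_1=\pm1$.

The number $j^2$ is the second Dirichlet eigenvalue of $B$, and all its eigenfunctions are odd. So there is a unique even $W\in C^\infty(\overline B)$ such that
\[
\Delta W+j^2W=0\quad\text{in }B,\qquad W=\zeta^2\quad\text{on }\mathbb S^{d-1}.
\]
By uniqueness, $W$ is invariant under $O(1)\times O(d-1)$. Put $u_2:=-\frac12m_2\,\partial_rW$ on the sphere. Since $\Delta E+j^2E=0$, Green's formula gives
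\begin{equation}\label{eq:green}
\av{u_2E_0}+\tfrac12m_2\av{\zeta^2E_1}=0\qquad\text{for every }e .
\end{equation}
Averaging this over $e$ and using \eqref{eq:means}, we see that $\av{u_2}=0$.

Given $q\ge2$, let $L:=\varepsilon^{-1/(q+1)}$ and
\[
u_1(\theta):=\zeta(\theta)P(L\theta_1),\qquad u:=\varepsilon\bigl(u_1-\av{u_1}\bigr)+\varepsilon^2u_2 .
\]
Then $u$ is even, $\av u=0$, and $\|u\|_{C^q}=O(\varepsilon L^q)\to0$. For small $\varepsilon$, the corresponding set $\Omega$ is therefore a smooth convex body of revolution. Since $u_1$ takes values in $[\min P,\max P]$, we also have $\alpha(\Omega)\le1+\varepsilon$ for small $\varepsilon$.

Let $G$ be a smooth function on the sphere and let $i\ge1$. The image of the measure $\zeta^iG\dd\theta$ under $\theta\mapsto\theta_1$ has a density in $C_c^\infty(-1,1)$. Repeated integration by parts then shows that $\av{u_1^iG}-m_i\av{\zeta^iG}$ decays faster than any power of $L$, uniformly for $G$ in bounded subsets of $C^\infty$. In particular, this difference is $O(\varepsilon^4)$. Since $m_1=0$, we obtain, uniformly in $e$,
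\begin{align*}
\av{uE_0}&=\varepsilon^2\av{u_2E_0}+O(\varepsilon^4),\\
\av{u^2E_1}&=\varepsilon^2m_2\av{\zeta^2E_1}+O(\varepsilon^4),\\
\av{u^3E_2}&=\varepsilon^3m_3\av{\zeta^3E_2}+O(\varepsilon^4).
\end{align*}
By \eqref{eq:green}, the terms of order $\varepsilon^2$ in \eqref{eq:taylor} cancel. Hence \eqref{eq:Qexp} becomes
\[
Q(\Omega)-1=\frac{m_3\,\min_e\av{\zeta^3E_2}}{6\,|\Lambda(j)|}\,\varepsilon^3+O(\varepsilon^4).
\]
As $\av{1-\zeta}\to0$, the quantity $\av{\zeta^3E_2}$ tends to $j^2|\Lambda(j)|$ uniformly in $e$. So $P$ and $\zeta$ can be chosen to make the coefficient of $\varepsilon^3$ arbitrarily close to $j^2/(36\sqrt3)$. This proves the lower bound in \eqref{eq:round}, and with it the remaining assertions of Theorem~\ref{thm:round}. \qed

\appendix

\section{Derivatives of convolution powers of $1-\cos t$}\label{app:pos}

\begin{lemma}\label{lem:pos}
Fix an integer $J\ge0$. If $\nu$ is large enough, then $(g_1^{*\nu})^{(J)}(t)>0$ for all $0<t\le\er^{\sqrt\nu}$.
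\end{lemma}

\begin{proof}
We use the saddle point method. By the intermediate value theorem, there is $\sigma>0$ with
\[
\sigma t=\nu(1+2\beta),\qquad\text{where }\beta:=\frac{\sigma^2}{1+\sigma^2}\in(0,1).
\]
Then $\sigma\ge1/t$, and so $\beta\ge\frac12\er^{-2\sqrt\nu}$. We invert the Laplace transform $z^JY_1(z)^\nu$ along the line $z=\sigma(1+\ir u)$, $u\in\R$:
\[
(g_1^{*\nu})^{(J)}(t)=\frac{\sigma^{J+1}\er^{\sigma t}Y_1(\sigma)^\nu}{2\pi}\int_\R(1+\ir u)^J\psi(u)^\nu\dd u,
\qquad
\psi(u):=\frac{\er^{\ir(1+2\beta)u}}{(1+\ir u)(1-\beta u^2+2\ir\beta u)} .
\]
The Cauchy--Schwarz inequality, applied to the identity $2(1-\beta u^2)+u\cdot2\beta u=2$, gives $|1-\beta u^2+2\ir\beta u|^2\ge4/(4+u^2)$. Hence
\begin{equation}\label{eq:psibound}
|\psi(u)|^2\le\frac{4+u^2}{4+4u^2}.
\end{equation}

For $|u|\le1$ this gives $|\psi(u)|^2\le1-3u^2/8$. Moreover, as $u\to0$ we have, uniformly in $\beta\in[0,1]$,
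\[
\log\psi(u)=-\tfrac12vu^2+O(|u|^3),\qquad v:=1-2\beta+4\beta^2\in[3/4,\,3].
\]
After the substitution $u\mapsto u/\sqrt\nu$, dominated convergence shows that
\[
\int_{-1}^1(1+\ir u)^J\psi(u)^\nu\dd u=(1+o(1))\sqrt{\frac{2\pi}{\nu v}}\qquad\text{as }\nu\to\infty,
\]
uniformly in $\beta$. This integral is real, since $\psi(-u)=\overline{\psi(u)}$.

For $|u|\ge1$ we have $|\psi(u)|^2\le5/8$ by \eqref{eq:psibound}, and also $|\psi(u)|\le1/(\beta|1+\ir u|)$. We apply the second bound to $J+2$ of the $\nu$ factors, and the first bound to the others:
\[
\int_{|u|\ge1}|1+\ir u|^J|\psi(u)|^\nu\dd u\le\pi\left(\frac58\right)^{(\nu-J-2)/2}\bigl(2\er^{2\sqrt\nu}\bigr)^{J+2}=o(\nu^{-1/2}).
\]
So the whole integral is positive for large $\nu$, uniformly in $t$.
\end{proof}

\end{document}
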